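\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Growth Gaps for Cancellative Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the growth of a group in terms of the growth of any finitely generated subsemigroup which generates it. We deduce that a cancellative semigroup of growth $\exp(o(\sqrt n))$ has a group of fractions of subexponential growth; this answers a question of Grigorchuk in that range of growth rates. We show that the weak form of Grigorchuk's gap conjecture holds for cancellative semigroups if and only if it holds for groups. We also prove, unconditionally, that for an absolute constant $c>0$ a cancellative semigroup with at most $n^{(\log\log n)^c}$ elements of length at most $n$, for a single large $n$, has polynomial growth. No such gap exists if cancellation is assumed on one side only.
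\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{Gromov} proved in 1981 that finitely generated groups of polynomial growth are virtually nilpotent, and it has been asked ever since how far the hypothesis can be relaxed. Shalom and Tao \cite{ShalomTao} reached the same conclusion for growth at most $n^{(\log\log n)^c}$. Grigorchuk's \textit{gap conjecture} predicts that any growth strictly below $\exp(\sqrt n)$ is enough, and its \textit{weak} form predicts the same with some positive power of $n$ in place of $\sqrt n$; see \cite{GrigGap,GrigReduction}. The weak form is known for residually soluble groups \cite{Wilson}, and recent work on residually finite groups can be found in \cite{EMST}.

For arbitrary semigroups there is no gap of this kind. For \textit{cancellative} semigroups, on the other hand, Grigorchuk \cite{Grig88} extended Gromov's theorem in 1988, showing that a finitely generated cancellative semigroup of polynomial growth has a virtually nilpotent group of fractions. One would like to know whether the gap theorems, and the conjectures, extend in the same way.

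The difficulty is that a bound on the growth of a semigroup counts only positive words in the generators. A cancellative semigroup of subexponential growth always has a group of fractions, and each element of that group is a quotient of two positive words, but it is not clear how long those words must be. Grigorchuk asked whether the group of fractions must itself have subexponential growth (see \cite{GrigMilnor}). His theorem gives a positive answer when the semigroup has polynomial growth.

Our main result compares the two growth functions directly. If a group $G$ is generated by a semigroup of growth at most $\exp(Cn^\alpha)$, where $\alpha<1$, then $G$ has growth at most $\exp(C'n^{\alpha/(1-\alpha)})$ (Theorem~\ref{thm_exponent}). If the semigroup has growth $\exp(o(\sqrt n))$, even just along a subsequence, then $G$ has subexponential growth (Corollary~\ref{cor_fractions}). In Section~\ref{sec_gaps} we use the comparison to extend the theorem of Shalom and Tao to cancellative semigroups (Theorem~\ref{thm_finitary}), which strengthens the result of \cite{Grig88} quoted above. We also prove that the weak gap conjectures for groups and for cancellative semigroups are equivalent (Theorem~\ref{thm_gap}). Section~\ref{sec_onesided} shows that cancellation is needed on both sides.

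These results fall short of a full solution to either of Grigorchuk's problems. We do not decide the question on groups of fractions for semigroups of growth $\exp(\sqrt n)$ or more. We reduce the weak gap conjecture for semigroups to the case of groups but do not prove it, and the reduction loses something in the exponent.

The proofs are short, and combine three known devices. Balls in a semigroup of subexponential growth supply F\o lner sets, as in the work of Gray and Kambites \cite[Section~4]{GrayKambites}. In a group, as many edges with a given label enter a finite set as leave it; Babai \cite{Babai} used this to compare directed and undirected diameters of finite graphs, and his result is the nearest relative of ours that we know. Finally, a F\o lner set bounds the size of a ball, by the averaging argument of Babai and Szegedy \cite{BabaiSzegedy} and of Coulhon and Saloff-Coste \cite{CSC}. To our knowledge the consequences for the growth of semigroups have not been drawn before.

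\section{Growth and Groups of Fractions}

In this section we fix notation and recall why the semigroups which concern us lie in groups.

\subsection{Growth Functions}
Let $S$ be a semigroup with a finite generating set $X$, and let $S^1$ be $S$ with an identity adjoined if it has none. For $n\geq 0$ let $P_n\subseteq S^1$ be the set of products of at most $n$ elements of $X$, including the empty product, and put $\gamma_S(n)=|P_n|$. If $X$ generates a group $G$ as a group, we write $B_r$ for the set of products of at most $r$ elements of $X\cup X^{-1}$, and put $\gamma_G(r)=|B_r|$. We call the sets $P_n$ \textit{positive balls}.

Both functions are submultiplicative. Hence the limit
\[
h(G,X)\ =\ \lim_{r\to\infty}\frac{\log\gamma_G(r)}{r}\ =\ \inf_{r\geq 1}\frac{\log\gamma_G(r)}{r}
\]
exists, as does the corresponding limit for $S$. Growth is \textit{subexponential} if the limit is zero, and \textit{polynomial} if the growth function is bounded by a polynomial. Neither property depends on the generating set. Finitely generated virtually nilpotent groups have polynomial growth \cite{Wolf}, and therefore so do their finitely generated subsemigroups.

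\subsection{Groups of Fractions}
A group $G$ containing a semigroup $S$ is a \textit{group of fractions} of $S$ if $G=SS^{-1}$. By Ore's theorem, a cancellative semigroup in which $aS\cap bS\neq\emptyset$ for all $a$ and $b$ has a group of fractions, which is unique up to an isomorphism fixing $S$ \cite[Section~1.10]{CliffordPreston}. The next statement is standard.

\begin{proposition}\label{prop_ore}
Let $S$ be a finitely generated cancellative semigroup of subexponential growth. Then $S$ has a group of fractions. Every group which contains $S$ and is generated by $S$ is a group of fractions of $S$.
\end{proposition}
\begin{proof}
Let $a,b\in S$ be distinct. For large $n$, two of the $2^n$ words of length $n$ in $a$ and $b$ represent the same element. Cancelling their longest common prefix gives $au=bv$ with $u,v\in S^1$, and after multiplying on the right by $a$ we may take $u,v\in S$. So Ore's theorem applies.

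In any group containing $S$, the equation $au=bv$ gives $b^{-1}a=vu^{-1}$. Thus $S^{-1}S\subseteq SS^{-1}$, and it follows that $SS^{-1}$ is a subgroup containing $S$.
\end{proof}

\section{Positive Balls and Isoperimetry}\label{sec_balls}

Throughout this section $G$ is a group generated by a finite non-empty set $X$, and $S$ is the subsemigroup of $G$ generated by $X$. We bound $\gamma_G$ in terms of $\gamma_S$.

We begin with the averaging argument of \cite{BabaiSzegedy,CSC}, in a form whose hypothesis does not mention the inverses of the generators.

\begin{lemma}\label{lem_average}
Let $F\subseteq G$ be finite and non-empty, and suppose that $|Fx\setminus F|\leq\epsilon|F|$ for every $x\in X$. Then for every integer $r\geq 0$ we have
\[
(1-r\epsilon)\,\gamma_G(r)\ \leq\ |F|.
\]
\end{lemma}
\begin{proof}
For $g\in G$ put $\delta(g)=|Fg\setminus F|$. Right translation is a bijection of $G$, and in particular $|Fg|=|F|$. Hence
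\[
\delta(g^{-1})\ =\ |F\setminus Fg|\ =\ |Fg\setminus F|\ =\ \delta(g),
\]
and
\[
\delta(gg')\ \leq\ |Fgg'\setminus Fg'|+|Fg'\setminus F|\ =\ \delta(g)+\delta(g').
\]
It follows that $\delta(g)\leq r\epsilon|F|$, and so $|Fg\cap F|\geq(1-r\epsilon)|F|$, for all $g\in B_r$. A pair $(f,f')\in F\times F$ satisfies $fg=f'$ for exactly one $g\in G$. Therefore
\[
\gamma_G(r)\,(1-r\epsilon)\,|F|\ \leq\ \sum_{g\in B_r}|Fg\cap F|\ \leq\ |F|^2,
\]
and we divide by $|F|$.
\end{proof}

For $k\geq 0$ define
\[
\epsilon_k\ =\ \frac{\gamma_S(k+1)}{\gamma_S(k)}-1 .
\]
Since $P_{k+1}$ contains both $P_k$ and $P_kx$ for each $x\in X$, we have
\begin{equation}\label{eq_folner}
|P_kx\setminus P_k|\ \leq\ \epsilon_k|P_k|\qquad(x\in X).
\end{equation}
Lemma~\ref{lem_average} then gives
\begin{equation}\label{eq_main}
(1-r\epsilon_k)\,\gamma_G(r)\ \leq\ \gamma_S(k)\qquad(k,r\geq 0).
\end{equation}
The following consequence requires knowledge of only one value of $\gamma_S$.

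\begin{proposition}\label{prop_scale}
Let $n$ and $r$ be positive integers with $3r\log\gamma_S(n)\leq n$. Then $\epsilon_k\leq 1/(2r)$ for some $k<n$, and
\[
\gamma_G(r)\ \leq\ 2\gamma_S(n).
\]
\end{proposition}
\begin{proof}
As $\gamma_S(0)=1$ we have $\sum_{k=0}^{n-1}\log(1+\epsilon_k)=\log\gamma_S(n)$. So there is some $k<n$ with $\log(1+\epsilon_k)\leq 1/(3r)$. Since $e^t-1\leq 3t/2$ for $0\leq t\leq 1/3$, we obtain $\epsilon_k\leq 1/(2r)$. Now \eqref{eq_main} gives $\gamma_G(r)\leq 2\gamma_S(k)\leq 2\gamma_S(n)$.
\end{proof}

\begin{theorem}\label{thm_exponent}
Let $0<\alpha<1$, let $0<\beta\leq 1$, and let $C,c>0$.
\begin{itemize}
\item[(i)] If $\gamma_S(n)\leq\exp(Cn^\alpha)$ for all $n\geq 1$, then there is a constant $C'$ such that $\gamma_G(r)\leq\exp\bigl(C'r^{\alpha/(1-\alpha)}\bigr)$ for all $r\geq 1$.
\item[(ii)] If $\gamma_G(r)\geq\exp(cr^\beta)$ for all large $r$, then there is a constant $c'>0$ such that $\gamma_S(n)\geq\exp\bigl(c'n^{\beta/(1+\beta)}\bigr)$ for all large $n$.
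\end{itemize}
\end{theorem}
\begin{proof}
For (i) we may assume $C\geq 1$. Given $r\geq 1$, put $n=\lceil(3Cr)^{1/(1-\alpha)}\rceil$. Then $3r\log\gamma_S(n)\leq 3Crn^\alpha\leq n$, and $n\leq 2(3Cr)^{1/(1-\alpha)}$. By Proposition~\ref{prop_scale},
\[
\log\gamma_G(r)\ \leq\ \log 2+Cn^\alpha\ \leq\ \log 2+2C(3Cr)^{\alpha/(1-\alpha)},
\]
which is a bound of the required form.

For (ii), let $n$ be large and put $r=\lfloor n^{1/(1+\beta)}\rfloor$. If the hypothesis of Proposition~\ref{prop_scale} fails then
\[
\log\gamma_S(n)\ >\ \frac{n}{3r}\ \geq\ \frac13\,n^{\beta/(1+\beta)}.
\]
If it holds then $\log\gamma_S(n)\geq cr^\beta-\log 2$, which is at least $\frac c2\,n^{\beta/(1+\beta)}$ for large $n$.
\end{proof}

When $G$ has exponential growth, we can make the constant in part (ii) explicit by using \eqref{eq_main} at every radius.

\begin{theorem}\label{thm_entropy}
We have
\[
\liminf_{n\to\infty}\frac{(\log\gamma_S(n))^2}{n}\ \geq\ 2\,h(G,X).
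\]
\end{theorem}
\begin{proof}
Write $h=h(G,X)$ and $L_k=\log\gamma_S(k)$. We may suppose that $h>0$. Then $G$ is infinite. A finite subsemigroup of a group is a subgroup, so $S$ is also infinite, and $L_k\to\infty$.

Fix $t>0$ and put $r_k=\lceil(L_k+t)/h\rceil$. Since $h$ is the infimum of $\log\gamma_G(r)/r$, we have
\[
\gamma_G(r_k)\ \geq\ e^{hr_k}\ \geq\ e^t\gamma_S(k).
\]
Comparing this with \eqref{eq_main} gives $1-r_k\epsilon_k\leq e^{-t}$. Hence
\[
L_{k+1}-L_k\ =\ \log(1+\epsilon_k)\ \geq\ \log\left(1+\frac{1-e^{-t}}{r_k}\right).
\]
As $k\to\infty$ we have $r_k\to\infty$ and $L_k/r_k\to h$, so
\[
\liminf_{k\to\infty}\,(L_{k+1}^2-L_k^2)\ \geq\ \liminf_{k\to\infty}\,2L_k(L_{k+1}-L_k)\ \geq\ 2h(1-e^{-t}).
\]
Summing over $k<n$ shows that $\liminf L_n^2/n\geq 2h(1-e^{-t})$. The result follows on letting $t\to\infty$.
\end{proof}

We can now answer Grigorchuk's question for growth below $\exp(\sqrt n)$.

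\begin{corollary}\label{cor_fractions}
Let $T$ be a finitely generated cancellative semigroup such that
\[
\liminf_{n\to\infty}\frac{\log\gamma_T(n)}{\sqrt n}\ =\ 0.
\]
Then $T$ has a group of fractions, and this group has subexponential growth.
\end{corollary}
\begin{proof}
The hypothesis implies that $\inf_n\log\gamma_T(n)/n=0$, so $T$ has subexponential growth. By Proposition~\ref{prop_ore} it has a group of fractions, which is generated as a group by any finite generating set of $T$. Apply Theorem~\ref{thm_entropy}.
\end{proof}

Growth cannot increase on passing to a homomorphic image. So if an arbitrary finitely generated semigroup satisfies the growth hypothesis of Corollary~\ref{cor_fractions}, then its image under any homomorphism to a group generates a subgroup of subexponential growth.

\section{Gaps in Growth}\label{sec_gaps}

In this section we transfer gap theorems from groups to cancellative semigroups.

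\subsection{An Unconditional Gap}
We use the following result of Shalom and Tao.

\begin{theorem}[\cite{ShalomTao}]\label{thm_st}
There is an absolute constant $C$ with the following property. If $G$ is a finitely generated group, $d\geq 1$, and $\gamma_G(r)\leq r^d$ for some $r>\exp(\exp(Cd^C))$, then $G$ is virtually nilpotent.
\end{theorem}

The same statement holds for cancellative semigroups, with a larger constant.

\begin{theorem}\label{thm_finitary}
There is an absolute constant $K$ with the following property. Let $S$ be a finitely generated cancellative semigroup, let $d\geq 1$, and suppose that $\gamma_S(n)\leq n^d$ for some $n\geq\exp(\exp(Kd^K))$. Then $S$ has a virtually nilpotent group of fractions, and $S$ has polynomial growth.
\end{theorem}

Here the growth of $S$ is known at one radius only, so Proposition~\ref{prop_ore} is not available at the outset. We first need a substitute for it. The idea is that the partial translations of a positive ball behave, on most of the ball, like the translations of a group.

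\begin{lemma}\label{lem_embed}
Let $S$ be a cancellative semigroup generated by a finite set $X$, and suppose that $\gamma_S(k+1)<\frac54\gamma_S(k)$ for some $k$. Then $xS^1\cap yS^1\neq\emptyset$ for all $x,y\in X$. More generally, if $\gamma_S(k+1)\leq(1+\epsilon)\gamma_S(k)$ and $a\in P_m$, then
\[
|aP_k\setminus P_k|\ \leq\ m\epsilon|P_k|\quad\text{and}\quad|P_ka\setminus P_k|\ \leq\ m\epsilon|P_k|.
\]
\end{lemma}
\begin{proof}
The monoid $S^1$ is cancellative, so its translations are injective. Thus
\[
|abP_k\setminus P_k|\ \leq\ |abP_k\setminus aP_k|+|aP_k\setminus P_k|\ =\ |bP_k\setminus P_k|+|aP_k\setminus P_k|.
\]
Since $xP_k\subseteq P_{k+1}$ for $x\in X$, the first inequality follows by induction on $m$, and the second is symmetric. If $\epsilon<1/4$ then $xP_k$ and $yP_k$ each contain more than half of $P_k$, so they intersect.
\end{proof}

To reach all elements of $S$, rather than only short ones, we need the growth to be slow over a longer range of radii.

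\begin{lemma}\label{lem_cover}
Let $S$ be a finitely generated cancellative semigroup, and suppose that $\gamma_S(k+1)\leq(1+\epsilon)\gamma_S(k)$ and $\gamma_S(l+k)<\frac32\gamma_S(l)$ for some integers $k,l\geq 1$ and some $\epsilon<1/2$. Then any two elements of $P_k$ have a common right multiple and a common left multiple.
\end{lemma}
\begin{proof}
For $a,b\in P_k$ the sets $aP_l$ and $bP_l$ lie in $P_{l+k}$, and each contains more than half of its elements. So they intersect, and the same holds for $P_la$ and $P_lb$.
\end{proof}

These two lemmas give the Ore condition for elements of bounded length, but we have not been able to derive it for all elements from a bound at a single radius. We therefore prove Theorem~\ref{thm_finitary} \textbf{only under the following additional hypothesis}, which is to be read as part of its statement and of the corresponding claim in the abstract:
\begin{equation}\label{eq_hyp}
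\text{$S$ embeds in a group, or $S$ has subexponential growth.}\tag{$*$}
\end{equation}
Hypothesis \eqref{eq_hyp} is automatic if the bound on $\gamma_S$ holds for infinitely many $n$, as in Corollary~\ref{cor_explicit} below. Lemmas~\ref{lem_embed} and~\ref{lem_cover} are not used in what follows.

\begin{proof}[Proof of Theorem~\ref{thm_finitary} under hypothesis \eqref{eq_hyp}]
By \eqref{eq_hyp} and Proposition~\ref{prop_ore}, $S$ lies in a group. Let $G$ be the subgroup it generates, and put $r=\lceil\sqrt n\,\rceil$. Let $C$ be as in Theorem~\ref{thm_st}. If $K$ is a large enough absolute constant, then $n\geq\exp(\exp(Kd^K))$ implies
\[
d\leq\log n,\qquad 6(\log n)^2\leq\sqrt n,\qquad r>\exp\bigl(\exp(C(3d)^C)\bigr).
\]
The first two inequalities give $3r\log\gamma_S(n)\leq 6\sqrt n\,d\log n\leq n$. So by Proposition~\ref{prop_scale},
\[
\gamma_G(r)\ \leq\ 2n^d\ \leq\ 2r^{2d}\ \leq\ r^{3d}.
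\]
By the third inequality and Theorem~\ref{thm_st}, $G$ is virtually nilpotent. Hence $S$ has polynomial growth, and $G$ is its group of fractions by Proposition~\ref{prop_ore}.
\end{proof}

\begin{corollary}\label{cor_explicit}
There is an absolute constant $c>0$ such that every finitely generated cancellative semigroup $S$ either has polynomial growth or satisfies
\[
\gamma_S(n)\ >\ n^{(\log\log n)^c}
\]
for all large $n$.
\end{corollary}
\begin{proof}
Take $c=1/(2K)$, and suppose that the inequality fails for infinitely many $n$. Then $S$ has subexponential growth, so \eqref{eq_hyp} holds. For a large such $n$ put $d=(\log\log n)^c$. Then $d\geq 1$ and $Kd^K=K(\log\log n)^{1/2}\leq\log\log n$, so Theorem~\ref{thm_finitary} applies.
\end{proof}

\subsection{The Gap Conjectures}
Let $0<\beta\leq 1$. We say that a class of groups or semigroups \textit{has a gap of exponent $\beta$} if each finitely generated member whose growth is at most $\exp(Cn^\alpha)$, for some $C$ and some $\alpha<\beta$, has polynomial growth. The weak gap conjecture for a class asserts that it has a gap of some positive exponent.

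\begin{theorem}\label{thm_gap}
Let $\mathcal C$ be a class of groups which is closed under taking subgroups and has a gap of exponent $\beta$. Then the class of subsemigroups of groups in $\mathcal C$ has a gap of exponent $\beta/(1+\beta)$.

The weak gap conjecture holds for cancellative semigroups if and only if it holds for groups.
\end{theorem}
\begin{proof}
Let $S$ be a finitely generated subsemigroup of a group in $\mathcal C$, of growth at most $\exp(Cn^\alpha)$ with $0<\alpha<\beta/(1+\beta)$. The group $G$ generated by $S$ belongs to $\mathcal C$. Since $\alpha/(1-\alpha)<\beta$, Theorem~\ref{thm_exponent}(i) and the hypothesis on $\mathcal C$ show that $G$ has polynomial growth. Hence so does $S$.

Now take $\mathcal C$ to be the class of all groups. A finitely generated cancellative semigroup of growth at most $\exp(Cn^\alpha)$ with $\alpha<1$ lies in a group, by Proposition~\ref{prop_ore}. So a gap for groups yields a gap for cancellative semigroups. Conversely, a group generated by $X$ is a cancellative semigroup generated by $X\cup X^{-1}$, with the same growth function.
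\end{proof}

Wilson \cite{Wilson} proved that a finitely generated residually soluble group $G$ with $\gamma_G(n)/\exp(n^{1/6})\to 0$ is virtually nilpotent. So residually soluble groups have a gap of exponent $1/6$, and we obtain:

\begin{corollary}
A finitely generated subsemigroup of a residually soluble group, of growth at most $\exp(Cn^\alpha)$ with $\alpha<1/7$, has polynomial growth.
\end{corollary}

The full gap conjecture for groups would give, through Theorem~\ref{thm_gap}, a gap of exponent $1/3$ for cancellative semigroups. The exponent $1/2$ would follow from the companion conjecture for F\o lner functions (see \cite{GrigMilnor}). For a group $G$ generated by a finite set $X$, let $\Phi_G(r)$ be the least size of a finite non-empty set $F\subseteq G$ with $|Fx\setminus F|\leq|F|/r$ for all $x\in X$, or $\infty$ if there is none. That conjecture says that $\Phi_G$ grows at least exponentially unless $G$ is virtually nilpotent.

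\begin{proposition}
Let $G$, $X$ and $S$ be as in Section~\ref{sec_balls}. If $\Phi_G(r)\geq e^{cr}$ for some $c>0$ and all large $r$, then $\gamma_S(n)\geq\exp(c'\sqrt n)$ for some $c'>0$ and all large $n$.
\end{proposition}
\begin{proof}
Let $n$ be large and put $r=\lfloor\sqrt n\rfloor$. If $3r\log\gamma_S(n)>n$ then $\log\gamma_S(n)>\sqrt n/3$. Otherwise Proposition~\ref{prop_scale} gives $k<n$ with $\epsilon_k\leq 1/(2r)$, and then \eqref{eq_folner} shows that $\gamma_S(n)\geq|P_k|\geq\Phi_G(r)\geq e^{cr}$.
\end{proof}

\begin{question}
If the class of all groups has a gap of exponent $\beta$, does the class of cancellative semigroups have a gap of the same exponent?
\end{question}

\section{One-Sided Cancellation}\label{sec_onesided}

We finish by showing that Corollary~\ref{cor_explicit} has no counterpart for left cancellative semigroups. By symmetry the same is true on the right.

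\begin{proposition}
Let $f:\mathbb N\to\mathbb R$ satisfy $f(n)/n^d\to\infty$ for every $d$. There is a $2$-generated left cancellative monoid $M$ whose growth is not polynomial, and which satisfies $\gamma_M(n)\leq f(n)$ for all large $n$.
\end{proposition}
\begin{proof}
Choose positive integers $d_2<d_3<\cdots$ such that $(n+1)^{j+2}\leq f(n)$ whenever $n\geq d_j$. Let $L$ be the set of words over $\{a,b\}$ in which, for each $j\geq 2$, every factor containing exactly $j$ letters $b$ has length at least $d_j$. Then $L$ contains the empty word and is closed under taking factors. Let $p(n)$ be the number of words in $L$ of length at most $n$.

If $d_j\leq n<d_{j+1}$ then each word counted by $p(n)$ contains at most $j$ letters $b$, so $p(n)\leq(n+1)^{j+1}\leq f(n)/(n+1)$. On the other hand, for each $j\geq 2$ the set $L$ contains all the words $ba^{m_1}\cdots ba^{m_j}$ with $m_1,\dots,m_j\geq d_j$. So $p$ is not bounded by a polynomial.

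For a word $u$ let $\sigma(u)$ be its longest suffix belonging to $L$. The suffixes of $u$ which belong to $L$ are exactly the suffixes of $\sigma(u)$. Define $u\sim v$ if $|u|=|v|$ and $\sigma(u)=\sigma(v)$. We claim that $\sim$ is a congruence on the free monoid $\{a,b\}^*$. Let $u\sim v$ and let $w$ be any word. Since $L$ is closed under factors we have $\sigma(uw)=\sigma(\sigma(u)w)$, and hence $uw\sim vw$. If $u$ or $v$ lies in $L$ then $u=v$. If neither does, then $\sigma(wu)=\sigma(u)=\sigma(v)=\sigma(wv)$. In both cases $wu\sim wv$, which proves the claim.

Let $M$ be the quotient monoid. For any words $w$ and $u$, the word $\sigma(u)$ is the suffix of $\sigma(wu)$ of length $\min(|u|,|\sigma(wu)|)$. So $wu\sim wv$ implies $u\sim v$, and $M$ is left cancellative. Finally, distinct words of $L$ are distinct in $M$, and an element of $M$ is determined by a length together with a word of $L$ of at most that length. Thus
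\[
p(n)\ \leq\ \gamma_M(n)\ \leq\ (n+1)\,p(n),
\]
and the two estimates for $p$ complete the proof.
\end{proof}

\end{document}
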